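\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\begin{document}
\title{Long plane cycles in simple drawings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for some $c>0$, every simple drawing of $K_n$ with $n\ge3$ contains a cycle of length at least $n^c$ that does not cross itself. Rafla conjectured in 1988 that there is always one of length $n$. A polynomial bound was known for matchings, but the best bound for paths was of order $\log n/\log\log n$.

It follows that any two vertices are joined by a crossing-free path of polynomial length.

The proof adapts the argument by which Nguyen, Scott and Seymour established the Erd\H{o}s--Hajnal property for graphs of bounded VC-dimension.
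\end{abstract}
\maketitle

\section{Introduction}

Throughout, a \emph{drawing} means a simple drawing of a finite complete graph in the plane. Thus the vertices are distinct points, the edges are simple arcs that pass through no other vertex, and two edges share at most one point, which is a common end or a proper crossing. We write $V(D)$ for the vertex set of a drawing $D$, and $D[B]$ for the subdrawing on $B\subseteq V(D)$. A subgraph is \emph{plane} if no two of its edges cross. Rafla~\cite{Rafla} made the following conjecture.

\begin{conjecture}\label{conj}
Every drawing with at least three vertices contains a plane cycle through all of its vertices.
\end{conjecture}

This is easy when the edges are straight. It has been checked for at most nine vertices~\cite{small}, and proved for several classes of drawings~\cite{AOV,BFROS}. For arbitrary drawings, however, it was not known whether there must even be a plane path of polynomial length. We show that there must, and that we can find a cycle.

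\begin{theorem}\label{thm:main}
There exists $c>0$ such that every drawing with $n\ge3$ vertices contains a plane cycle of length at least $n^c$.
\end{theorem}

(The exponent we obtain is very small, and we do not prove Conjecture~\ref{conj}.)

Pach, Solymosi and T\'oth~\cite{PST} showed that every $n$-vertex drawing contains a plane path of length $\Omega((\log n)^{1/6})$, and hence a plane matching of that size. Since then the two problems have developed quite differently.
\begin{itemize}
\item For matchings, after improvements by Pach and T\'oth~\cite{PT} and Fox and Sudakov~\cite{FS}, Suk~\cite{Suk} obtained the first polynomial bound, $\Omega(n^{1/3})$. Fulek and Ruiz-Vargas~\cite{FRV} gave another proof, Ruiz-Vargas~\cite{RV} reached $n^{1/2-o(1)}$, and Aichholzer, Garc\'ia, Tejel, Vogtenhuber and Weinberger~\cite{AGTVW} proved $\Omega(n^{1/2})$.
\item For paths, Suk and Zeng~\cite{SZ} proved $(\log n)^{1-o(1)}$, and independently the authors of~\cite{AGTVW} proved $\Omega(\log n/\log\log n)$. To our knowledge this was the best bound until now.
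\end{itemize}
The difference is that matchings in different parts of a drawing can be combined as soon as they do not cross, while paths must also be joined up.

Our method comes from work of Nguyen, Scott and Seymour~\cite{NSS} on the Erd\H{o}s--Hajnal conjecture. A family of sets \emph{shatters} $S$ if every subset of $S$ is the intersection of $S$ with a member of the family, and its \emph{VC-dimension} is the largest size of a shattered set. The VC-dimension of a graph is that of its family of neighbourhoods. They proved:

\begin{theorem}[\cite{NSS}]\label{thm:NSS}
For every $d\ge1$ there exists $\gamma>0$ such that every $n$-vertex graph of VC-dimension at most $d$ has a clique or stable set of size at least $n^\gamma$.
\end{theorem}

Their proof takes polynomially many large blocks that are approximately homogeneous, and examines the exceptions. If many blocks contain an exception, then the pattern formed by these blocks is simpler than the original graph, and one can advance to a finer scale. If few do, then one obtains blocks that are exactly homogeneous, and can apply induction inside them. The passage from scale to scale is called iterative sparsification.

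We follow the same plan. Our blocks come from the cells cut out by a random sample of vertices, and an exception is an edge that has both ends in a block but travels far from it. We show that if many blocks contain such an edge, then the sample already contains a long plane path; this step also uses Theorem~\ref{thm:NSS} itself. At the first scale where samples stop containing long plane paths, we can therefore confine each block within a triangle, and splice together cycles found in the different blocks.

Three other sources should be credited. The use of VC-dimension for the triangles of a drawing is due to Suk~\cite{Suk}. Our sampling arguments are in the style of Clarkson and Shor~\cite{CS}. The splicing relies on a theorem of Garc\'ia, Pilz and Tejel~\cite{GPT}.

\section{Cells, twins and mixed vertices}

In this section $D$ is a fixed drawing. After a small perturbation, we may assume that no three edges cross at one point. Every triangle of $D$ is a simple closed curve and so has two \emph{sides}; it \emph{separates} two points if they lie on different sides. We use the following standard facts freely.
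\begin{itemize}
\item An edge with no end in a triangle $T$ crosses $T$ an odd number of times if and only if $T$ separates its ends. In particular, two vertex-disjoint triangles cross an even number of times.
\item Among the six edges on any four vertices, at most one pair cross.
\end{itemize}

Let $B\subseteq V(D)$ with $|B|\ge2$. The \emph{cells} of $B$ are the components of the complement of $D[B]$ in the plane. Since $D[B]$ has at most $\binom{|B|}{4}$ crossings, Euler's formula shows that $B$ has at most $|B|^4$ cells. Every vertex outside $B$ lies in one of them.

For $u\in B$, the edges of $D[B]$ at $u$ divide a small neighbourhood of $u$ into $|B|-1$ sectors. Two vertices $v,w\notin B$ are \emph{$u$-twins over $B$} if they lie in the same cell of $B$, and the edges $uv,uw$ start in the same sector at $u$. This is an equivalence relation with at most $|B|^5$ classes.

\begin{lemma}\label{lem:twins}
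If $v,w$ are $u$-twins over $B$, then $uv$ and $uw$ cross the same edges of $D[B]$.
\end{lemma}
\begin{proof}
Neither crosses an edge incident with $u$. Let $a,b\in B\setminus\{u\}$ be distinct. The edges $uv,uw$ start on the same side of the triangle $uab$, and they also end on the same side. Each can change sides only by crossing $ab$, and crosses $ab$ at most once. This proves Lemma~\ref{lem:twins}.
\end{proof}

For $F\subseteq V(D)$ and distinct $x,u,u'\in F$, let $Q_F(x;u,u')$ be the set of vertices that are both $u$-twins and $u'$-twins of $x$ over $F\setminus\{x\}$. Its only vertex in $F$ is $x$. These sets will be our blocks, and the next lemma plays the part of the regularity lemma in~\cite{NSS}.

\begin{lemma}\label{lem:large}
Let $n=|V(D)|$ and $3\le M\le n/2$, and let $F$ be a uniformly random set of $M$ vertices. With probability at least $1-2/M^2$, we have $|Q_F(x;u,u')|>n/M^{11}$ for all distinct $x,u,u'\in F$.
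\end{lemma}
\begin{proof}
List $F$ in a random order, and let $x,u,u'$ occupy three given positions. Condition on all entries except $x$. Then $x$ is uniform among the $n-M+1\ge n/2$ remaining vertices. These fall into at most $M^6$ classes according to their cell and their sectors at $u$ and $u'$. So the class of $x$ has size at most $n/M^{11}$ with probability at most $2M^{-5}$. Summing over at most $M^3$ choices of positions proves Lemma~\ref{lem:large}.
\end{proof}

Next we need two ways of recognizing edges that do not cross. The first uses another edge as a barrier.

\begin{lemma}\label{lem:barrier}
Let $a,b,a',b'$ be distinct vertices, and let $e$ be an edge incident with none of them. If $e$ crosses $aa',ab',ba',bb'$ and crosses neither $ab$ nor $a'b'$, then $ab$ does not cross $a'b'$.
\end{lemma}
\begin{proof}
Suppose that $ab$ and $a'b'$ cross at $o$. There is no other crossing among the six edges, so they form a plane wheel with hub $o$ and rim $aa'bb'$. This wheel has four triangular faces, and $e$ crosses the boundary of each exactly once. Hence each of these four disjoint faces contains an end of $e$, which is impossible. This proves Lemma~\ref{lem:barrier}.
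\end{proof}

The second concerns sets that behave like points in convex position. As in~\cite{PST}, we examine the star at one vertex.

\begin{lemma}\label{lem:convex}
Let $Y$ be a set of at least four vertices, and let $z$ be a vertex not in $Y$. Suppose that no triangle of $D[Y]$ separates $z$ from another vertex of $Y$. Then $D[Y]$ contains a plane path with $|Y|-1$ vertices.
\end{lemma}
\begin{proof}
Choose $v\in Y$, and order $Y'=Y\setminus\{v\}$ cyclically according to the edges at $v$. For distinct $a,b,y\in Y'$, the vertex $y$ lies on the same side of $vab$ as $z$. So $vy$ crosses $ab$ if and only if it starts on the other side. Consequently, if $a,b$ are consecutive, then $ab$ crosses all or none of the edges $vy$ with $y\in Y'\setminus\{a,b\}$. In the first case call $ab$ \emph{bad}.

There is at most one bad edge. Indeed, two bad edges $ab,ab'$ would give two crossings on $\{v,a,b,b'\}$. If $ab,a'b'$ are disjoint bad edges, with $a,b,a',b'$ in cyclic order, then $va$ and $va'$ start on different sides of $vbb'$, so one of them crosses $bb'$. If $va$ does, there are two crossings on $\{v,a,b,b'\}$, since $vb'$ crosses $ab$. If $va'$ does, there are two on $\{v,b,a',b'\}$, since $vb$ crosses $a'b'$.

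Thus the edges between consecutive vertices include a path $P$ through $Y'$ with no bad edge. Let $ab,a'b'$ be disjoint edges of $P$. The triangle $vab$ does not separate $a'$ from $b'$, and $a'b'$ crosses neither $va$ nor $vb$; so it does not cross $ab$. Hence $P$ is plane. This proves Lemma~\ref{lem:convex}.
\end{proof}

Now we come to the exceptions. Let $A,B$ be disjoint sets of vertices with $|B|\ge2$. Say that $g\in A$ is \emph{mixed for $(A,B)$} if the cell of $(A\cup B)\setminus\{g\}$ containing $g$ also contains both ends of some edge of $D$ that crosses an edge of $D[B]$. One of these ends is allowed to be $g$.

\begin{lemma}\label{lem:mixed}
There is an absolute constant $a\ge1$ with the following property. If $t\ge2$ is an integer and $D[A]$ has no plane path with $t$ vertices, then at most $|B|^2t^a$ vertices are mixed for $(A,B)$.
\end{lemma}
\begin{proof}
Suppose there are more. Then there are an edge $w_0w_1$ of $D[B]$ and a set $G\subseteq A$ with $|G|\ge t^a$, such that for each $g\in G$ some edge $e_g$ crosses $w_0w_1$ and has both ends in the cell of $(A\cup B)\setminus\{g\}$ containing $g$. In particular, no end of $e_g$ belongs to $(G\setminus\{g\})\cup\{w_0,w_1\}$.

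For distinct $g,h\in G$, let $\sigma(g,h)=1$ if $e_g$ crosses $w_0h$, and $\sigma(g,h)=0$ otherwise. Put $\sigma(g,g)=0$. The edge $e_g$ crosses each triangle on $(A\cup B)\setminus\{g\}$ an even number of times. Applying this to $w_0hh'$ and $w_0w_1h$, we find that for distinct $g,h,h'\in G$:
\begin{enumerate}
\item $e_g$ crosses $hh'$ if and only if $\sigma(g,h)\ne\sigma(g,h')$; and
\item $e_g$ crosses $w_1h$ if and only if $\sigma(g,h)=0$.
\end{enumerate}
Fix a linear order on $G$.

\begin{claim}
For some absolute constant $\gamma>0$, there exists $H\subseteq G$ with $|H|\ge|G|^\gamma$ such that, for distinct $g,h\in H$, the value $\sigma(g,h)$ depends only on whether $g<h$.
\end{claim}

\noindent\emph{Proof.}
Let $S\subseteq G$ with $|S|=s\ge1$, and let $S'$ consist of $w_0$ and the ends of the edges $e_g$ with $g\in S$. For $h\in G\setminus S$, Lemma~\ref{lem:twins} shows that the vector $(\sigma(g,h):g\in S)$ is determined by the class of $w_0$-twins over $S'$ that contains $h$. So as $h$ ranges over $G$ there are at most $(2s+1)^5+s$ such vectors.

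Hence the columns of the matrix $\sigma$, viewed as sets, have bounded VC-dimension. The same then holds for the rows, since transposing a matrix of VC-dimension $d$ gives one of VC-dimension less than $2^{d+1}$~\cite{Assouad}. A family of VC-dimension $d$ has at most $(s+1)^d$ traces on a set of size $s$~\cite{Sauer,Shelah}. Thus the rows too have only polynomially many restrictions to $S$, with an absolute exponent.

Define graphs $\Gamma_1,\Gamma_2$ on $G$, where $g<h$ are adjacent in $\Gamma_1$ if $\sigma(g,h)=1$, and in $\Gamma_2$ if $\sigma(h,g)=1$. In either graph, the neighbours of $h$ in $S$ are determined by the position of $h$ in the order relative to $S$, and the restrictions to $S$ of row $h$ and column $h$. There are polynomially many possibilities, so both graphs, and their induced subgraphs, have VC-dimension at most an absolute constant. Apply Theorem~\ref{thm:NSS} to $\Gamma_1$, and then to the subgraph of $\Gamma_2$ induced on the resulting set. This proves the claim.
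\medskip

Take $a:=\max(1,2/\gamma)$; then $|H|\ge t^2\ge2t$. Let $H=\{h_1<h_2<\cdots\}$.

Suppose first that $\sigma$ takes different values on increasing and decreasing pairs of $H$. By (1) and Lemma~\ref{lem:barrier} with $e=e_{h_i}$, no edge with both ends before $h_i$ in $H$ crosses an edge with both ends after it. Any two disjoint edges of the path $h_1h_3h_5\cdots$ have some $h_i$ between them. So this path is plane, and it has at least $t$ vertices, a contradiction.

Thus $\sigma$ is constant on pairs of distinct members of $H$. Let $z=w_0$ if the constant is $1$, and $z=w_1$ otherwise. By (1) and (2), for each $g\in H$ the edge $e_g$ crosses $zh$ for every $h\in H\setminus\{g\}$, and crosses no edge of $D[H\setminus\{g\}]$.

Suppose that a triangle $hh'h''$ of $D[H\setminus\{g\}]$ separates $z$ from $g$. Then it separates $z$ from the ends of $e_g$, and hence from all of $e_g$. Since $zh$ and $zh'$ cross $e_g$, both must cross the triangle. So $zh$ crosses $h'h''$ and $zh'$ crosses $hh''$, giving two crossings on four vertices, which is impossible.

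Consequently Lemma~\ref{lem:convex} applies to $H$ and $z$, and gives a plane path with $|H|-1\ge t$ vertices, again a contradiction. This proves Lemma~\ref{lem:mixed}.
\end{proof}

\section{Iterative sparsification}

In this section we prove Theorem~\ref{thm:main}. We first describe the structure that allows induction.

Let $Z$ be a plane cycle, and let $x_1,\dots,x_s$ be distinct vertices of $Z$, no two of them consecutive. Let $Q_1,\dots,Q_s$ be pairwise disjoint sets of vertices with $Q_i\cap V(Z)=\{x_i\}$. Write $N_i$ for the set of the two neighbours of $x_i$ in $Z$, and $E_i$ for the set of edges with one end in $Q_i$ and the other in $Q_i\cup N_i$. Let $E_0$ be the set of edges of $Z$ incident with none of $x_1,\dots,x_s$. We call this a \emph{necklace}, with \emph{blocks} $Q_1,\dots,Q_s$, if no edge in $E_i$ crosses an edge in $E_j$ for $0\le i<j\le s$. We will show:

\begin{theorem}\label{thm:necklace}
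There exists $d\ge1$ such that every drawing with $n\ge3$ vertices contains either:
\begin{itemize}
\item a plane cycle of length at least $n^{1/d}$; or
\item for some real $k>1$, a necklace with at least $2k$ blocks, each of size at least $\max(3,n/k^d)$.
\end{itemize}
\end{theorem}

To use a necklace we need the following theorem of Garc\'ia, Pilz and Tejel.

\begin{theorem}[\cite{GPT}]\label{thm:GPT}
In a drawing with at least three vertices, every maximal plane subgraph is spanning and $2$-connected.
\end{theorem}

\begin{lemma}\label{lem:splice}
The following hold in every drawing $D$.
\begin{enumerate}
\item[(a)] If $P$ is a plane path with $\ell\ge3$ vertices, then $D[V(P)]$ has a plane cycle of length at least $\sqrt\ell$.
\item[(b)] If $C$ is a plane cycle and $u,u'$ are distinct vertices not in $C$, then there is a plane path from $u$ to $u'$ with interior in $V(C)$ that contains at least half of the vertices of $C$.
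\end{enumerate}
\end{lemma}
\begin{proof}
For (a), extend $P$ to a maximal plane subgraph of $D[V(P)]$, which is $2$-connected by Theorem~\ref{thm:GPT}. By a theorem of Dirac~\cite{Dirac}, a $2$-connected graph containing a path with $\ell$ vertices has a cycle of length at least $\sqrt\ell$.

For (b), extend $C$ to a maximal plane subgraph of $D[V(C)\cup\{u,u'\}]$. By Theorem~\ref{thm:GPT} and Menger's theorem, this subgraph has disjoint edges $uv,u'v'$ with $v,v'\in V(C)$. Join $v$ to $v'$ by a longest arc of $C$ between them. This proves Lemma~\ref{lem:splice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:necklace}]
We show by induction on $n$ that $c:=1/d$ works. We may assume that the second outcome of Theorem~\ref{thm:necklace} holds. By induction, each block $Q_i$ contains a plane cycle of length at least $(n/k^d)^{1/d}=n^c/k$. By Lemma~\ref{lem:splice}(b), the two vertices of $N_i$ are joined by a plane path with edges in $E_i$ and with at least $n^c/(2k)$ vertices in $Q_i$. For each $i$, replace the two edges of $Z$ at $x_i$ by this path. The result is a cycle, it is plane by the definition of a necklace, and its length is at least $2k\cdot n^c/(2k)=n^c$. This proves Theorem~\ref{thm:main}.
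\end{proof}

It remains to find necklaces. The edges in a block are far too numerous to be controlled one at a time, so we will enclose each block in a triangle that they do not leave. Let $R,S$ be disjoint subsets of a set $F$ of vertices. We say that $S$ \emph{shields $R$ in $F$} if for every $x\in R$:
\begin{enumerate}
\item[(S1)] some triangle $T_x$ of $D[S]$ separates $x$ from every vertex of $R\setminus\{x\}$, and crosses no edge of $D[R\setminus\{x\}]$; and
\item[(S2)] no edge of $D$ with both ends in the cell of $F\setminus\{x\}$ containing $x$ crosses an edge of $D[S]$.
\end{enumerate}

\begin{lemma}\label{lem:build}
Suppose that $S$ shields $R$ in $F$. Let $Z$ be a plane cycle in $D[R]$, and let $x_1,\dots,x_s$ be distinct vertices of $Z$, no two consecutive. Let $u_i,u_i'$ be the neighbours of $x_i$ in $Z$. Then the sets $Q_i:=Q_F(x_i;u_i,u_i')$ are the blocks of a necklace.
\end{lemma}
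\begin{proof}
Certainly $Q_i\cap V(Z)=\{x_i\}$. Write $T_i$ for $T_{x_i}$, and call its side containing $x_i$ the \emph{inside}. Let $i,j\in\{1,\dots,s\}$ be distinct.

The set $Q_i$ lies in the cell of $F\setminus\{x_i\}$ containing $x_i$, and this cell lies inside $T_i$ and outside $T_j$. Hence the blocks are pairwise disjoint. By (S2), every edge with both ends in $Q_i$ lies inside $T_i$ and outside $T_j$.

Let $u\in N_i$ and $p\in Q_i$. By Lemma~\ref{lem:twins}, $up$ crosses the same edges of $D[F\setminus\{x_i\}]$ as $ux_i$. Since $Z$ is plane, it follows that
\begin{equation}\label{eq:Z}
\text{$up$ crosses no edge of $Z$ that is not incident with $x_i$.}\tag{$*$}
\end{equation}
Also, $ux_i$ is an edge of $D[R\setminus\{x_j\}]$, so by (S1) it does not cross $T_j$. Therefore $up$ does not cross $T_j$; and since $u$ is outside $T_j$, so is all of $up$. By (S1), every edge in $E_0$ also lies outside $T_j$.

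Thus every edge in $E_0\cup E_i$ lies outside $T_j$, and so crosses no edge with both ends in $Q_j$. In view of \eqref{eq:Z}, it only remains to show that $up$ does not cross $vq$, where $v\in N_j$ and $q\in Q_j$. This is clear if $u=v$, and follows from \eqref{eq:Z} if $p=x_i$ or $q=x_j$.

Otherwise the triangles $upx_i$ and $vqx_j$ are vertex-disjoint. The edge $px_i$ has both ends in $Q_i$, so it crosses no edge of the second triangle; similarly $qx_j$ crosses no edge of the first. By \eqref{eq:Z}, $vx_j$ crosses neither $up$ nor $ux_i$, and $ux_i$ does not cross $vq$. So $up,vq$ is the only pair that could cross. Since the two triangles cross an even number of times, it does not. This proves Lemma~\ref{lem:build}.
\end{proof}

The key step is to show that in a set with no long plane path, a small random subset is shielded. From now on, $a$ is the constant of Lemma~\ref{lem:mixed}.

\begin{lemma}\label{lem:shield}
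Let $t\ge3$ and $m\ge16$ be integers with $t^a\le m$. Let $F$ be a set of at least $m^{64}$ vertices such that $D[F]$ has no plane path with $t$ vertices, and let $R$ be a uniformly random $m$-element subset of $F$. Then with probability at least $1-3/m^2$, some set shields $R$ in $F$.
\end{lemma}
\begin{proof}
Choose disjoint subsets $R,U,S$ of $F$ of sizes $m,m^6,m^{29}$ uniformly at random, and list $R$ in a random order. Let $x$ occupy a given position in the list, and let $R':=R\setminus\{x\}$. It suffices to show that (S1) and (S2) hold for $x$ with probability at least $1-3/m^3$.

Call a cell of $U\cup R'$ \emph{clean} if no edge of $D$ with both ends in it crosses an edge of $D[R']$.

\begin{claim}
The cell of $U\cup R'$ containing $x$ is clean with probability at least $1-m^{-3}$.
\end{claim}

\noindent\emph{Proof.}
Condition on $R'$ and on $A:=U\cup\{x\}$. Then $x$ is uniform in $A$, and its cell fails to be clean precisely when $x$ is mixed for $(A,R')$. By Lemma~\ref{lem:mixed}, at most $m^2t^a\le m^3$ vertices are mixed, while $|A|>m^6$. This proves the claim.

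\begin{claim}
The probability that the cell of $U\cup R'$ containing $x$ is clean, but (S1) fails for $x$, is at most $m^{-3}$.
\end{claim}

\noindent\emph{Proof.}
Condition on $R'$, on $U$, and on $W:=S\cup\{x\}$, so that $x$ is uniform in $W$. Fix $z\in R'$. Call $y\in W$ \emph{exposed} if its cell of $U\cup R'$ is clean, and no triangle of $D[W\setminus\{y\}]$ with all three vertices in this cell separates $y$ from $z$.

Each cell contains at most $t\le m$ exposed vertices, since otherwise Lemma~\ref{lem:convex} gives a plane path with $t$ vertices in $D[F]$. There are at most $(2m^6)^4\le m^{25}$ cells. So $x$ is exposed with probability at most $m^{26}/m^{29}$.

If the cell of $x$ is clean and $x$ is not exposed, then some triangle $T_x$ of $D[S]$ with its vertices in this cell separates $x$ from $z$. Since the cell is clean, $T_x$ crosses no edge of $D[R']$. Hence all of $R'$ lies on the same side of $T_x$ as $z$, and (S1) holds. This proves the claim.
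\medskip

Finally, condition only on $S$. Then $x$ is uniform in $F\setminus S$, which has at least $m^{62}$ members, and (S2) fails precisely when $x$ is mixed for $(F\setminus S,S)$. By Lemma~\ref{lem:mixed}, at most $m^{58}t^a\le m^{59}$ vertices are mixed. So (S2) fails with probability at most $m^{-3}$. Together with the two claims, this proves Lemma~\ref{lem:shield}.
\end{proof}

Now we increase the size of the sample for as long as it has a reasonable chance of containing a plane path of polynomial length. When this first fails, Lemma~\ref{lem:shield} applies to the sample, while a smaller sample inside it still supplies the cycle $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
The longest plane path in a drawing tends to infinity with the number of vertices~\cite{PST}. So we may choose an integer $m_0\ge101^{2a}$ such that every drawing with at least $m_0$ vertices has a plane path with $200$ vertices. Let
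\[
\delta:=\frac1{64\log_2m_0},\qquad d:=\frac{3000}{\delta}.
\]
Then $m_0^{64\delta}=2$ and $128\delta\le1/(2a)$. We claim that $d$ satisfies the theorem.

Let $D$ be a drawing with $n\ge3$ vertices. If $n\le m_0^{64}$, then $n^{1/d}\le2$ and any triangle gives the first outcome. So assume that $n>m_0^{64}$.

Call a set $X$ of vertices \emph{good} if $D[X]$ has a plane path with at least $100|X|^\delta$ vertices. By Lemma~\ref{lem:splice}(a), every good set $X$ contains a plane cycle of length at least $10|X|^{\delta/2}$. Call an integer $M\in[m_0,n]$ \emph{rich} if a uniformly random set of $M$ vertices is good with probability at least $1/M$. By the choice of $m_0$, every integer in $[m_0,m_0^{64}]$ is rich.

If $n$ is rich then $V(D)$ is good, and the first outcome holds. So we may let $M$ be the least integer in $[m_0,n]$ that is not rich. Put $m:=\lfloor M^{1/64}\rfloor$ and $k:=m^{\delta/2}>1$. Then $m_0\le m<M$, so $m$ is rich. Moreover $m^{64}\le M\le m^{128}$, and hence
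\[
k^d=m^{1500}\ge3M^{11}.
\]
If $n\le3M^{11}$, then any good set of size $m$ contains a plane cycle of length at least $10k\ge n^{1/d}$. So assume that $n>3M^{11}$.

\begin{claim}
There are sets $R\subseteq F\subseteq V(D)$ with $|R|=m$ such that:
\begin{itemize}
\item $R$ is good;
\item some set shields $R$ in $F$; and
\item $|Q_F(x;u,u')|>n/M^{11}$ for all distinct $x,u,u'\in F$.
\end{itemize}
\end{claim}

\noindent\emph{Proof.}
Let $F$ be a uniformly random set of $M$ vertices, and let $R$ be a uniformly random $m$-element subset of $F$. Then $R$ is a uniformly random set of $m$ vertices, so it is good with probability at least $1/m$. The set $F$ is good with probability less than $1/M$.

If $F$ is not good, then it has no plane path with $t:=\lceil100M^\delta\rceil$ vertices, and
\[
t^a\le\bigl(101m^{128\delta}\bigr)^a\le101^am^{1/2}\le m.
\]
So by Lemma~\ref{lem:shield}, the probability that $F$ is not good and the second bullet fails is at most $3/m^2$. By Lemma~\ref{lem:large}, the third bullet fails with probability at most $2/M^2$. Since
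\[
\frac1M+\frac3{m^2}+\frac2{M^2}<\frac1m,
\]
all three bullets hold with positive probability. This proves the claim.
\medskip

Since $R$ is good, $D[R]$ has a plane cycle $Z$ of length at least $10k$. Choose $s=\lfloor|V(Z)|/2\rfloor\ge2k$ vertices of $Z$, no two consecutive. By Lemma~\ref{lem:build}, we obtain a necklace with $s$ blocks, each of size more than $n/M^{11}\ge\max(3,n/k^d)$. This is the second outcome, and proves Theorem~\ref{thm:necklace}.
\end{proof}

\section{Paths with prescribed ends}

Aichholzer, Orthaber and Vogtenhuber~\cite{AOV} conjectured that in every drawing, any two vertices are the ends of a plane path through all the vertices. Because Theorem~\ref{thm:main} provides a cycle, it gives a polynomial bound for this problem as well.

\begin{theorem}\label{thm:ends}
Let $c$ be as in Theorem~\ref{thm:main}. In every drawing with $n\ge5$ vertices, any two distinct vertices are the ends of a plane path with at least $(n-2)^c/2$ vertices.
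\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to the other $n-2$ vertices, and then apply Lemma~\ref{lem:splice}(b) to the resulting cycle. This proves Theorem~\ref{thm:ends}.
\end{proof}

Our argument loses a large power of the sample size at each step. It would be interesting to decide whether plane paths, or cycles, can match the bound $\Omega(n^{1/2})$ known for matchings.

\end{document}
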